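\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\vfi}{\varphi}
\newcommand{\Vm}{V^-}
\newcommand{\cD}{{\cal D}}
\newcommand{\cL}{{\cal L}}
\newcommand{\LL}{\int_{-\infty}^{\infty}\!dk\sum_{n=-\infty}^{\infty}}
\newcommand{\FF}{\iint\! d\vfi\,dz\,}

\begin{document}

\title{Electrostatic Patch Effect in Cylindrical Geometry:\\ Torques at Any Gap, with Offset and Tilt}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The known expressions for patch effect torques in a cylindrical capacitor require coaxial cylinders, a thin gap, and smooth patches much wider than the gap. We remove these restrictions. For coaxial cylinders we find all the torque components exactly, for any ratio of the radii and any localized square integrable voltages. The thin gap limit shows that the earlier slanting torque is too large by a factor of two. For a capacitor of any shape we then prove that the force and torque are convergent power series in a rigid displacement of one conductor, with an explicit remainder, as long as the motion carries no point of the gap as far as the gap width. A change of variable extends the convergence up to the first contact. For cylinders, one recursion in Bessel functions gives the coefficients to all orders. It yields the exact torques for any offset of parallel axes and, up to exponentially small end effects, the torques due to localized patches on tilted cylinders of finite length. Sharp bounds on the axial torque and on the spin frequency are derived and evaluated for the STEP mission.
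\end{abstract}

\maketitle

\section{Introduction\label{s1}}

The work function of a real metal varies from place to place, so its surface carries a frozen pattern of voltages. This patch effect (PE) produces forces and torques between neighboring conductors, and it limits many precision experiments. The force between parallel planes was found by Speake and Trenkel~\cite{ST}. The sphere--plane problem was solved exactly in~\cite{Beh}, and concentric spheres were used to model LISA Pathfinder in~\cite{Vit}. For a gently curved surface facing a plane, a derivative expansion of the energy was carried to second order in~\cite{FLM}.

Cylinders, the geometry of the STEP test masses~\cite{Mes}, were studied by Ferroni and Silbergleit in three papers~\cite{I,II,III}, referred to below as CPEI, CPEII and CPEIII. The first two give the energy to second order, and the force to first order, in a transverse shift. The third gives the torques for coaxial cylinders. All these results hold to lowest order in $d/a$, where $a<b$ are the radii and $d=b-a$ is the gap, and only for smooth patches that are wide compared with $d$. Tilt is excluded, since tilted infinite cylinders intersect. We know of no later work that lifts these restrictions.

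A real test mass is both shifted and tilted, and its patches may be sharp--edged and narrow. Here we determine the torques in that situation. Our main result has two parts. First, for conductors of any shape, the expansion of the torque in a rigid displacement converges on an explicit range, which for translations cannot be enlarged in general. Second, for cylinders the coefficients of this expansion are computed to all orders, at any gap.

The method combines several known ideas. Expansions in a boundary displacement, and their justification by mapping onto a fixed domain, come from the work of Bruno, Nicholls and Reitich~\cite{BR,NR}; see~\cite{HDP} for recent results on analytic dependence on the shape. We estimate the mapped problem through the Cayley transform of its coefficient matrix, as Eyre and Milton did for composites~\cite{EM}. The additional ingredient is a map built from the rigid motion itself. For this map the singular values of the Cayley transform can be found exactly at complex values of the displacement, which ties the range of convergence to the gap width.

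Section~\ref{s2} gives the potential between coaxial cylinders, and section~\ref{s3} the exact torques. Convergence for displaced conductors is proved in section~\ref{s4}. Section~\ref{s5} treats shifted and tilted cylinders, and section~\ref{s6} contains estimates for STEP. Two appendices supply the remaining details of the proofs.

\section{Electrostatic Potential\label{s2}}

We use cylindrical coordinates $\{\rho,\vfi,z\}$ fixed to the inner cylinder. In the coaxial position the potential $\Phi$ is harmonic for $a<\rho<b$, and
\be
\Phi\big|_{\rho=a}=G(\vfi,z)\;,\qquad \Phi\big|_{\rho=b}=\Vm+H(\vfi,z)\;.
\label{bc}
\ee
Here $\Vm$ is a constant. The patch voltages $G$ and $H$ are real, vanish for large $|z|$, and are square integrable. They need not be continuous. We write
\be
u(\vfi,z)=\frac1{2\pi}\LL u_n(k)e^{i(kz+n\vfi)}\;,\qquad
\|u\|^2=\FF|u|^2=\LL|u_n(k)|^2\;.
\ee
A rotation of the outer cylinder by an angle $\gamma$ about its axis only multiplies $H_n(k)$ by $e^{-in\gamma}$.

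We split the potential as $\Phi=\Phi^G+\Phi^H$, where $\Phi^G$ vanishes at $\rho=b$ and $\Phi^H$ vanishes at $\rho=a$. Set $\kappa=|k|$, $\Lambda=\ln(b/a)$, and
\be
\Delta_n(k)=I_n(\kappa b)K_n(\kappa a)-I_n(\kappa a)K_n(\kappa b)\;.
\ee
Separation of variables gives the Fourier coefficients
\begin{align}
\Phi^G_n&=\frac{G_n}{\Delta_n}\left[I_n(\kappa b)K_n(\kappa\rho)-K_n(\kappa b)I_n(\kappa\rho)\right]\;,\nonumber\\
\left[\Phi^H-\frac{\Vm}{\Lambda}\ln\frac{\rho}{a}\right]_n&=\frac{H_n}{\Delta_n}\left[K_n(\kappa a)I_n(\kappa\rho)-I_n(\kappa a)K_n(\kappa\rho)\right]\;.
\label{pot}
\end{align}

Only three boundary quantities will be needed:
\be
g=-\rho\,\partial_\rho\Phi^G\big|_{\rho=b}\;,\qquad h=\rho\,\partial_\rho\Phi^H\big|_{\rho=a}\;,\qquad
c=-(\rho\,\partial_\rho+i\partial_\vfi)\Phi^G\big|_{\rho=a}\;.
\ee
By the Wronskian and the recurrence relations of the Bessel functions, the Fourier coefficients of $g$, $h-\Vm/\Lambda$ and $c$ are, respectively,
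\be
g_n=\frac{G_n}{\Delta_n}\;,\qquad h_n=\frac{H_n}{\Delta_n}\;,\qquad c_n=C_n\,g_n\;,
\label{ghc}
\ee
\[
C_n(k)=\kappa a\left[K_{n+1}(\kappa a)I_n(\kappa b)+I_{n+1}(\kappa a)K_n(\kappa b)\right]\;.
\]
Both $\Delta_n$ and $C_n$ are entire functions of $k^2$.

The last bracket in (\ref{pot}), as a function $y$ of $\ln(\rho/a)$, satisfies $y''=(n^2+k^2\rho^2)y$, with $y=0$ and $y'=1$ at $\rho=a$. Comparison with constant coefficients gives
\be
\frac{\sinh(\omega_a\Lambda)}{\omega_a}\leq\Delta_n(k)\leq\frac{\sinh(\omega_b\Lambda)}{\omega_b}\;,\qquad \omega_\rho=\sqrt{n^2+k^2\rho^2}\;.
\label{Dbound}
\ee
Thus $1/\Delta_n$ decays exponentially in $n$ and $k$, and $g$ and $h$ are smooth however rough the patches are. The lowest order theory replaces $\Delta_n$ by $d/a$, which is accurate only for $\omega_b\Lambda\ll1$.

Finally, a function $w$ that vanishes on both walls obeys, in each cross section,
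\be
\int|\partial_\rho w|^2\,dA\geq\lambda^2\int|w|^2\,dA\;,\qquad \lambda=\frac{\pi}{d}\sqrt{\frac ab}\;.
\label{Poin}
\ee
Expansion in the Dirichlet modes of the annulus then shows that the patch part of $\Phi$ decays at least as fast as $e^{-\lambda|z|}$.

\section{Torques between Coaxial Cylinders by the Stress Integration Method\label{s3}}

\subsection{General Formula}

All forces and torques below act on the {\it inner} conductor. Let $\vec\eta$ be the velocity field of a rigid motion, and define
\be
Q=\oint\vec\eta\cdot{\sf S}\,\hat n\,dA\;,\qquad
{\sf S}=\epsilon_0\left[\nabla\Phi\otimes\nabla\Phi-\tfrac12(\nabla\Phi\cdot\nabla\Phi)\,{\sf 1}\right]\;.
\label{Qdef}
\ee
The integral is over any surface in the gap that surrounds the inner conductor, with $\hat n$ pointing outward. For $\vec\eta=\hat e$ this is the force along $\hat e$, and for $\vec\eta=\hat e\times\vec r$ it is the torque about $\hat e$. Unlike the energy, $Q$ stays finite for patches with sharp edges.

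The vector ${\sf S}\vec\eta$ is divergence free for every harmonic $\Phi$. Hence the part of $Q$ quadratic in $\Phi^G$, the part quadratic in $\Phi^H$, and the cross term are separately independent of the surface. For smooth patches we evaluate the first at $\rho=b$, where $\nabla\Phi^G=-\hat e_\rho\,g/b$. We evaluate the other two at $\rho=a$, where $\nabla\Phi^H=\hat e_\rho\,h/a$ and the cross term of ${\sf S}\hat e_\rho$ is $\epsilon_0(h/a)\nabla\Phi^G$. The result is
\be
Q=\epsilon_0\FF\left[\eta_\rho\big|_{\rho=b}\,\frac{g^2}{2b}+\eta_\rho\big|_{\rho=a}\,\frac{h^2}{2a}+h\,\big(\vec\eta\cdot\nabla\Phi^G\big)\big|_{\rho=a}\right]\;.
\label{Qcoax}
\ee
The term in $(\Vm)^2$ vanishes on integration over $\vfi$. Every other term contains the smooth factor $g$ or $h$. Both sides are therefore continuous in $G$ and $H$ in the mean square norm, and (\ref{Qcoax}) extends to all the voltages admitted in section~\ref{s2}.

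\subsection{Axial Torque}

For rotation about the axis, $\vec\eta\cdot\nabla=\partial_\vfi$ and $\eta_\rho=0$, so
\be
T_z=\epsilon_0\FF h\,\partial_\vfi G=-\epsilon_0\LL\frac{n}{\Delta_n(k)}\,\Im\left[G_n(k)H_n^*(k)\right]\;.
\label{Tz}
\ee
By (\ref{Dbound}), $|n|/\Delta_n(k)\leq n^2/\sinh(|n|\Lambda)$, with equality at $k=0$. The Cauchy--Schwarz inequality gives
\be
|T_z|\leq\epsilon_0\,\|G\|\,\|H\|\,\max_{n\geq1}\frac{n^2}{\sinh n\Lambda}\leq\frac{1.105\,\epsilon_0}{\Lambda^2}\,\|G\|\,\|H\|\;,
\label{Tzmax}
\ee
since $x^2/\sinh x$ is largest at $x\approx1.915$. The first inequality is sharp. It is approached by $G=f(z)\sin n\vfi$, $H=f(z)\cos n\vfi$ with the maximizing $n$, as the envelope $f$ becomes wide.

\subsection{Slanting Torques}

It is convenient to use $T_+=T_x+iT_y$, for which
\[
\vec\eta\cdot\nabla=ie^{i\vfi}\left[\frac z\rho\,(\rho\,\partial_\rho+i\partial_\vfi)-\rho\,\partial_z\right]\;.
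\]
Formula (\ref{Qcoax}) becomes
\be
T_+=i\epsilon_0\FF e^{i\vfi}\left[z\left(\frac{g^2}{2b}+\frac{h^2}{2a}-\frac{hc}{a}\right)-a\,h\,\partial_zG\right]=T_+^{Int}+T_+^p\;,
\label{Tplus}
\ee
where $T_+^{Int}$ is linear in $\Vm$ and $T_+^p$ does not depend on it.

\subsubsection{Uniform and patch potential interaction}

The constant part of $h$ selects the $k$ derivative of $h_n-c_n$ at $n=-1$, $k=0$. There $\Delta_{-1}=(b^2-a^2)/2ab$ and $C_{-1}=a/b$, and both have zero derivative. Hence
\be
T_+^{Int}=\frac{2i\epsilon_0\Vm}{(b^2-a^2)\Lambda}\FF z\,e^{i\vfi}\,(bH-aG)\;.
\label{TInt}
\ee

\subsubsection{Patch potentials interaction}

Multiplication by $z$ acts on Fourier coefficients as $i\partial_k$, and multiplication by $e^{i\vfi}$ shifts $n$ by one. The Parseval identity thus gives
\be
T_+^p=\epsilon_0\LL\left\{h_{n+1}^*\left[\frac1a\,\partial_k\Big(C_ng_n-\frac{h_n}{2}\Big)+ka\,G_n\right]-\frac{g_{n+1}^*\,\partial_kg_n}{2b}\right\}\;.
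\label{Tp}
\ee
Formulas (\ref{Tz}), (\ref{TInt}) and (\ref{Tp}) are exact for all $a<b$.

\subsection{Thin Gap Limit}

For fixed smooth patches and $d\to0$ we have $\Delta_n\simeq d/a$ and $C_n\to1$, so
\be
T_z\simeq\frac{\epsilon_0a}{d}\FF H\,\partial_\vfi G\;,\qquad
T_+\simeq\frac{i\epsilon_0a}{2d^2}\FF z\,e^{i\vfi}\,(\Vm+H-G)^2\;.
\label{thin}
\ee
The first expression is the axial torque of CPEIII. The second is {\it one half} of the slanting torque given there (we refer to the arXiv version). The difference comes from taking the surface force to be $\sigma\vec E$, whereas its normal part on a conductor is $\sigma E_n/2$.

Moreover, CPEIII assigns these torques to the outer cylinder, while they act on the inner one. At fixed voltages the torque on the outer cylinder is $+\partial W/\partial\gamma$, where $W$ is the field energy. This interchanges the stable and unstable spin equilibria found there.

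\section{Torques on Displaced Conductors of Any Shape\label{s4}}

\subsection{Reduction to a Fixed Gap}

Let $\cD$ now be the bounded gap between an inner conductor of any shape and an outer one that encloses it. Let $d$ be the distance between them, and $\Phi_0$ the potential, including any uniform part.

We hold the inner conductor fixed and move the outer one, together with its patches, along a rigid velocity field $\vec\xi$ for a time $\theta$. This motion is denoted by $e^{\theta\xi}$, and every rigid displacement can be written so. We seek $Q(\theta)$, the quantity (\ref{Qdef}) in the displaced position, for any $\vec\eta$.

Take a Lipschitz function $\chi$ equal to $0$ on and near the inner conductor, and to $1$ on and near the outer one. Define
\be
X_\theta(\vec r)=e^{\theta\chi(\vec r)\xi}\,\vec r\;.
\label{map}
\ee
This map slides each point along its own trajectory. If $|\theta\,\vec\xi\cdot\nabla\chi|$ is bounded by a number less than one, it is strictly monotone on every trajectory. It then maps $\cD$ one to one onto the displaced gap.

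A rigid motion carries its velocity field into itself. Therefore the Jacobian matrix of (\ref{map}) is a rotation times ${\sf M}={\sf 1}+\theta\,\vec\xi\otimes\nabla\chi$. The rotation drops out of the Laplace equation, and the displaced potential composed with $X_\theta$, which we call $v$, satisfies
\be
\nabla\cdot({\sf A}\nabla v)=0\;,\qquad {\sf A}=(\det{\sf M})\,{\sf M}^{-1}({\sf M}^{-1})^{T}\;.
\label{Aeq}
\ee
Its boundary values are those of $\Phi_0$, and ${\sf A}={\sf 1}$ outside the layer $\cL$ where $\nabla\chi\neq0$.

Writing $v=\Phi_0+w$, we require $w\in H^1_0(\cD)$, that is, finite energy and zero wall values, and
\be
\int{\sf A}\nabla w\cdot\nabla\phi\,dV=-\int_{\cL}({\sf A}-{\sf 1})\nabla\Phi_0\cdot\nabla\phi\,dV
\qquad\mbox{for all }\phi\in H^1_0(\cD)\;.
\label{weak}
\ee
Only the field in $\cL$ enters the right side. So (\ref{weak}) also covers rough patches of infinite energy, by approximation.

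To compute $Q$, take a function $\psi$ that rises from $0$ to $1$ across a second layer $\cL'$. This layer surrounds the inner conductor without touching it, and lies in the region where $\chi=0$. There $v$ is the true potential, and the divergence theorem gives
\be
Q(\theta)=\int_{\cL'}\vec\eta\cdot{\sf S}[v]\,\nabla\psi\,dV\;.
\label{Qvol}
\ee

\subsection{Convergence of the Expansion}

Equations (\ref{weak}) and (\ref{Qvol}) make sense for complex $\theta$, with no complex conjugation introduced. Consider the convex domain
\be
\Omega=\Big\{\theta:\ \sup_{\cL}\big(|\Re\theta|\,|\vec\xi\cdot\nabla\chi|+|\Im\theta|\,|\vec\xi\times\nabla\chi|\big)<1\Big\}\;.
\label{Om}
\ee
If $m$ is an upper bound of $|\vec\xi||\nabla\chi|$, then $\Omega$ contains the disk $s\equiv m|\theta|<1$.

In Appendix~\ref{A} we show that the matrix ${\sf Z}=({\sf A}-{\sf 1})({\sf A}+{\sf 1})^{-1}$ has norm at most $q<1$, uniformly on compact subsets of $\Omega$, and that in the disk one may take
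\be
q=\frac{s}{2-s}\;.
\label{q}
\ee
It is also shown there that, for every complex vector $\vec e$,
\be
\Re({\sf A}\vec e\cdot\vec e^{\,*})\geq\alpha|\vec e|^2\;,\qquad|{\sf A}\vec e|\leq\frac{|\vec e|}{\alpha}\;,\qquad\alpha=\frac{1-q}{1+q}\;.
\label{coer}
\ee
By the Lax--Milgram lemma, (\ref{weak}) has a unique solution. Since ${\sf A}$ is analytic in $\theta$, so are $w$ and $Q$, throughout $\Omega$.

To estimate $w$, put $\vec P=({\sf A}-{\sf 1})\nabla v$, and let $\|\cdot\|$ denote the mean square norm over the gap. Equation (\ref{weak}) with $\phi=w^*$ says that $\vec P+\nabla w$ is orthogonal to $\nabla w$. Hence
\[
\|\nabla w\|\leq\|\vec P\|\;,\qquad\|\vec P+2\nabla w\|=\|\vec P\|\;.
\]
On the other hand, $\vec P={\sf Z}(\vec P+2\nabla w+2\nabla\Phi_0)$, and ${\sf Z}$ vanishes outside $\cL$. Therefore $\|\vec P\|\leq q\|\vec P\|+2q\|\nabla\Phi_0\|_{\cL}$, and by (\ref{q})
\be
\|\nabla w\|\leq\frac{s}{1-s}\,\|\nabla\Phi_0\|_{\cL}\;.
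\label{wb}
\ee

The integrand of (\ref{Qvol}) is $\epsilon_0/2$ times a quadratic form in $\nabla v$. Its matrix is real and symmetric, with eigenvalues $\pm|\vec\eta||\nabla\psi|$ and $-\vec\eta\cdot\nabla\psi$. Together with (\ref{wb}) this gives
\be
|Q(\theta)|\leq\frac{Q_*}{(1-s)^2}\;,\qquad
Q_*=\sup\big(|\vec\eta||\nabla\psi|\big)\;\frac{\epsilon_0}{2}\int_{\cL\cup\cL'}|\nabla\Phi_0|^2\,dV\;.
\ee
The Cauchy estimate on the circle $s=N/(N+2)$ bounds the Taylor coefficients of $Q$ by $|Q_N|\leq2(N+2)^2m^NQ_*$. Summing the tail, we obtain, for every $M\geq0$,
\be
\Big|Q(\theta)-\sum_{N=0}^{M}Q_N\theta^N\Big|\leq\frac{4(M+3)^2\,s^{M+1}}{(1-s)^3}\,Q_*\;,\qquad s=m|\theta|<1\;.
\label{main}
\ee

It remains to choose $\chi$ and $\psi$. Let both be piecewise linear functions of the distance to the inner conductor. For $0<\delta<d/3$, let $\psi$ rise between the distances $\delta$ and $2\delta$, and $\chi$ between $2\delta$ and $d-\delta$. Then we may take
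\be
m=\frac{R}{d-3\delta}\;,\qquad R=\sup_{\cD}|\vec\xi|\;.
\label{m}
\ee
Since $\delta$ can be arbitrarily small, we conclude: {\it for any shapes and any patches, the expansion of every force and torque component converges whenever $|\theta|R<d$.}

\subsection{Continuation up to Contact}

The condition $|\theta|R<d$ counts sliding along the walls as well as approach to them. The domain (\ref{Om}) separates the two, since it contains the rhombus
\be
\frac{|\Re\theta|}{\theta_n}+\frac{|\Im\theta|}{\theta_t}<1\;,\qquad
\frac1{\theta_n}=\sup|\vec\xi\cdot\nabla\chi|\;,\qquad\frac1{\theta_t}=\sup|\vec\xi\times\nabla\chi|\;.
\ee
The substitution
\be
\theta=\theta_n\tanh(\nu\,{\rm artanh}\,\zeta)\;,\qquad\nu=\frac2\pi\arctan\frac{\theta_t}{\theta_n}\;,
\label{lens}
\ee
maps the disk $|\zeta|<1$ onto a convex lens that is tangent to the rhombus at $\pm\theta_n$, and so lies inside it. The power series of $Q$ in $\zeta$ therefore converges for all real $|\theta|<\theta_n$. Its $N$th coefficient is a linear combination of $Q_0,\ldots,Q_N$.

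Suppose the conductors do not touch for $|\theta|\leq\theta_1$. We claim that $\chi$ can be chosen with $\theta_n\geq\theta_1$. Indeed, small closed neighborhoods of the two conductors do not meet for $|\theta|\leq\theta_1$ either. Let $\tau(\vec r)$ be the least $|t|$ for which $e^{t\xi}\vec r$ lies in the inner neighborhood, or infinity if there is none. The function $\min(1,\tau/\theta_1)$ equals $0$ on the inner neighborhood and $1$ on the outer one, and it changes by at most $|t|/\theta_1$ under $e^{t\xi}$.

Convolution with a narrow, smooth, radial averaging kernel commutes with rigid motions. It thus turns this function into an admissible smooth $\chi$ with $|\vec\xi\cdot\nabla\chi|\leq1/\theta_1$. Hence {\it the coefficients $Q_N$ determine the torque by a convergent series at every $|\theta|$ smaller than that of the first contact.}

\section{Shifted and Tilted Cylinders\label{s5}}

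\subsection{Recursion for the Coefficients}

We return to infinite cylinders, and write the displaced potential as a formal series $\sum\theta^N\Phi_N$. The first term $\Phi_0$ is given by (\ref{pot}). Expanding the condition on the displaced outer wall, we define $\Phi_N$ for $N\geq1$ as the harmonic function with
\be
\Phi_N\big|_{\rho=a}=0\;,\qquad
\Phi_N\big|_{\rho=b}=H^{(N)}\equiv-\sum_{j=1}^{N}\frac{(\vec\xi\cdot\nabla)^j\,\Phi_{N-j}}{j!}\,\bigg|_{\rho=b}\;.
\label{rec}
\ee
Each step is solved by the second line of (\ref{pot}), with $H^{(N)}_n$ in place of $H_n$. The parts proportional to $\Vm$ are polynomials in $z$, and on them $k$ acts as $-i\partial_z$.

The operator $\vec\xi\cdot\nabla$ is explicit on Fourier coefficients. For a shift along $x$ and a tilt about $y$, respectively,
\begin{align}
(\partial_xu)_n&=\frac12\left[\Big(\partial_\rho-\frac{n-1}{\rho}\Big)u_{n-1}+\Big(\partial_\rho+\frac{n+1}{\rho}\Big)u_{n+1}\right]\;,\nonumber\\
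(z\partial_xu-x\partial_zu)_n&=i\partial_k(\partial_xu)_n-\frac{ik\rho}{2}\,(u_{n-1}+u_{n+1})\;.
\end{align}

Since $\Phi_N$ is harmonic and vanishes at $\rho=a$, it can be added to $\Phi^H$ in the derivation of (\ref{Qcoax}). We thus arrive at a simple rule: {\it the torques in the displaced position are given by the coaxial formulas (\ref{Tz}) and (\ref{Tplus}), with}
\be
H\ \longrightarrow\ H+\theta H^{(1)}+\theta^2H^{(2)}+\ldots\;.
\label{rule}
\ee
We denote the resulting coefficient of $\theta^N$ by $\bar Q_N$. Here and below the terms in $(\Vm)^2$ are omitted, because they describe the ordinary capacitor without patches. For rough voltages the $H^{(N)}$ are distributions, but division by $\Delta_n$ still makes $h$ smooth. So $\bar Q_N$ is continuous in $G$ and $H$, and it is enough to justify the rule for smooth voltages.

To connect the rule with section~\ref{s4}, take $\chi=\chi(\rho)$ and expand ${\sf A}=\sum\theta^j{\sf A}_j$. The Taylor coefficients $v_N$ of $v$ solve
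\be
\sum_{j=0}^{N}\nabla\cdot({\sf A}_j\nabla v_{N-j})=0\;,\qquad v_N=0\ \mbox{ on the walls for }N\geq1\;.
\label{tri}
\ee
Composing $\sum\theta^N\Phi_N$ with $X_\theta$ gives the coefficients
\be
\bar v_N=\sum_{j=0}^{N}\frac{\chi^j}{j!}\,(\vec\xi\cdot\nabla)^j\,\Phi_{N-j}\;.
\label{vbar}
\ee
They solve the same equations, by the change of variables that led to (\ref{Aeq}), and they have the same wall values, by (\ref{rec}). In $\cL'$ they reduce to $\Phi_N$. Consequently $\bar Q_N$ is the coefficient of $\theta^N$ in (\ref{Qvol}) evaluated with the $\bar v_N$.

\subsection{Parallel Axes}

Let the outer cylinder be shifted by $\theta=x_0$ along $x$, so that $R=1$. The argument of section~\ref{s4} applies to the patch potential in the infinite gap, because of (\ref{Poin}). It applies to the uniform potential in a single cross section.

By the estimate (\ref{wt}) of Appendix~\ref{B}, the patch field decays exponentially in $z$, locally uniformly in the disk $m|x_0|<1$. Hence the integrals (\ref{Qvol}) are analytic in that disk, even with the lever arm $z$. The solution of (\ref{tri}) is unique, so $v_N=\bar v_N$. Letting $\delta\to0$, we find for all the force and torque components
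\be
Q(x_0)=\sum_{N=0}^{\infty}\bar Q_N\,x_0^N\;,\qquad|x_0|<d\;.
\label{shift}
\ee
This is the exact solution for every offset short of contact, at any ratio $b/a$.

The radius $d$ cannot be improved. To see this, we use the classical field of an eccentric capacitor~\cite{Smy}, which gives the axial interaction torque in closed form:
\be
T_z^{Int}=\frac{\epsilon_0\Vm}{\Lambda_0}\FF\frac{(1-p^2)\,\partial_\vfi G}{1+2p\cos\vfi+p^2}\;,
\label{ecc}
\ee
\[
\cosh\Lambda_0=\frac{a^2+b^2-x_0^2}{2ab}\;,\qquad p+\frac1p=\frac{b^2-a^2-x_0^2}{a\,x_0}\;,\qquad|p|<1\;.
\]
As $x_0\to d$, we have $\Lambda_0\to0$, and the kernel concentrates at $\vfi=\pi$. So the torque diverges for every smooth $G$ with $\int\partial_\vfi G(\pi,z)\,dz\neq0$.

Formula (\ref{ecc}) also checks the recursion. For a shift $x_0$ and a tilt $\theta$ about $y$, the uniform part of the first correction to $H$ is $-\Vm(x_0+\theta z)\cos\vfi/(b\Lambda)$. To first order this gives
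\be
T_z^{Int}=-\frac{2\epsilon_0\,a\Vm}{(b^2-a^2)\Lambda}\FF(x_0+\theta z)\,G\sin\vfi\;.
\label{first}
\ee
At $\theta=0$ this agrees with (\ref{ecc}), where $p\simeq ax_0/(b^2-a^2)$.

\subsection{Tilted Cylinders of Finite Length}

For a tilt of infinite cylinders $R$ is infinite, and no convergence is to be expected. The rule (\ref{rule}) nevertheless describes finite ones.

Let the bounded gap $\cD$ coincide with the shell $a<\rho<b$ for $|z|<L$. The ends may have any shape, provided the inner conductor lies in $\rho\leq a$ and the conductors are nowhere closer than $d$. Let the patches lie in $|z|\leq L-\ell$, with $\ell\geq2d$. Let $\vec\xi$ be any rigid motion with unit angular velocity, which includes a tilt combined with a shift.

The patch--dependent part of $Q$ is the difference between its values with and without the patches, so it obeys a bound of the form (\ref{main}). In Appendix~\ref{B} we prove that its coefficients satisfy
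\be
|Q_N-\bar Q_N|\leq B\,(15\,m)^N e^{-\lambda\ell/4}\;,\qquad N\leq\lambda R/8\;.
\label{ends}
\ee
The constant $B$ depends on $a$, $b$, $\delta$, $\vec\eta$, $\Vm$, $\|G\|$ and $\|H\|$, and grows at most as a power of the size of the cavity. It does not depend on $N$. Combining (\ref{main}) and (\ref{ends}), with a larger $B$, we get for $s=m|\theta|<1$ and $M\leq\lambda R/8$
\be
\Big|Q(\theta)-\sum_{N=0}^{M}\bar Q_N\theta^N\Big|\leq B\left[\frac{(M+3)^2s^{M+1}}{(1-s)^3}+15^M e^{-\lambda\ell/4}\right]\;.
\label{tilt}
\ee

For a tilt about a transverse axis $R\geq\ell$, so we may take $M$ to be the integer part of $\lambda\ell/22$. The second term in the bracket is then at most $e^{-\lambda\ell/8}$. At any fixed $s<1$, {\it the explicit series thus gives the torque on a tilted cylinder with an error exponentially small in $\ell/d$, whatever the shape of the ends.}

We have not evaluated $B$. Patches at the ends themselves are covered by section~\ref{s4}, but not by the explicit recursion.

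\subsection{General Properties of the PE Torque}

The results above lead to the following conclusions.
\vskip1mm
1. All the torques are finite for square integrable patches, including those with sharp edges.
\vskip1mm
2. For fixed smooth patches the axial torque grows as $1/d$ when the gap closes. Its largest value at given $\|G\|$ and $\|H\|$ grows as $1/d^2$, and is approached by stripes of period about $3.3\,d$.
\vskip1mm
3. Identical patterns repel. For $H=G$ the torque on the outer cylinder is $\epsilon_0\int dk\sum_n n\sin(n\gamma)|G_n|^2/\Delta_n$, so the aligned position is unstable unless $G$ is axially symmetric.
\vskip1mm
4. Between coaxial cylinders, the axial torque requires patches on both of them and is independent of $\Vm$. Neither statement survives a shift or a tilt, as (\ref{first}) shows.
\vskip1mm
5. At any gap, the coaxial slanting torque depends on $\Vm$ only through a single moment of $bH-aG$.

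\section{Axial Patch Effect Torques for STEP\label{s6}}

We take the parameters used in CPEIII: $a=2.3\,$cm, $d=0.3\,$mm, $V_0=10\,$mV, and the moment of inertia ${\cal I}=2.34\times10^{-5}\,{\rm kg\,m^2}$. For the length we take $2L=0.14\,$m, the value on which the estimates there are based. As in that paper, we use the coaxial model without end effects.

We assume only that the patches lie in $|z|<L$ and that their root mean square voltage on each cylinder is at most $V_0$. Then $\|G\|\,\|H\|\leq4\pi LV_0^2$, and $\Lambda\approx0.01296$.

\subsection{Estimate of the Axial Torque}

The bound (\ref{Tzmax}) gives
\be
|T_z|\leq5.2\times10^{-12}\ {\rm N\,m}\;.
\ee
It is nearly attained by stripes with $n\approx148$, whose period is about $1\,$mm. The mean torque for one pair of patches in CPEIII is below $10^{-14}\,{\rm N\,m}$, so that estimate cannot serve as a worst case. The lowest order formula gives no bound at all, because its weight $na/d$ grows without limit.

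\subsection{Frequency of Small Spin Oscillations}

Differentiating (\ref{Tz}) in $\gamma$ brings in one more factor of $n$. Since $x^3/\sinh x<2.70$, the frequency at any stable equilibrium obeys
\be
f^{PE}\leq\frac1{2\pi}\left[\frac{2.70\,\epsilon_0\|G\|\,\|H\|}{{\cal I}\,\Lambda^3}\right]^{1/2}\leq1.03\times10^{-3}\ {\rm Hz}\;.
\ee
Thus the frequency stays finite for arbitrarily narrow patches, unlike its lowest order approximation.

This ceiling lies above the STEP signal band, which runs from $1.74\times10^{-4}$ to $5.2\times10^{-4}\,$Hz. The stripes $G=-H=\sqrt2\,V_0\cos n\vfi$ have, apart from edge corrections,
\[
f^{PE}=\frac1{2\pi}\left[\frac{4\pi L\,\epsilon_0V_0^2\,n^3}{{\cal I}\,\sinh n\Lambda}\right]^{1/2}\;,
\]
which falls in the band for $n$ from about $22$ to $68$. Such ordered patterns are a worst case, not a prediction. They show that a limit of $10\,$mV on the patch voltage does not by itself keep the spin frequency out of the band; information on the patch spectrum is needed as well.

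\appendix

\section{Estimate of the Coefficient Matrix\label{A}}

At a given point, choose the first axis along $\vec\xi$, and the second so that $\nabla\chi$ lies in the plane of the first two. Put
\[
u_0=\theta\,\vec\xi\cdot\nabla\chi\;,\qquad\beta=\theta\,|\vec\xi\times\nabla\chi|\;,\qquad u_\pm=u_0\pm i\beta\;,\qquad J=1+u_0\;.
\]
Then $|u_\pm|=|\theta||\vec\xi||\nabla\chi|$ and $|u_0|\leq|u_\pm|$. For $\theta\in\Omega$, all three numbers $u_0$, $u_\pm$ have real part greater than $-1$. In these axes
\be
{\sf M}=\begin{pmatrix}J&\beta&0\\0&1&0\\0&0&1\end{pmatrix}\;,\qquad
{\sf A}=\begin{pmatrix}(1+\beta^2)/J&-\beta&0\\-\beta&J&0\\0&0&J\end{pmatrix}\;.
\ee
The last diagonal entry of ${\sf Z}$ is $u_0/(2+u_0)$.

The upper block ${\sf A}'$ has unit determinant. Therefore the corresponding block of ${\sf Z}$ is
\be
\frac{{\sf A}'-{\sf A}'^{-1}}{2+{\rm tr}\,{\sf A}'}=\frac1{(2+u_+)(2+u_-)}
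\begin{pmatrix}1+\beta^2-J^2&-2\beta J\\-2\beta J&J^2-1-\beta^2\end{pmatrix}\;.
\ee
Let $\vec e_\pm=(1,\pm i)/\sqrt2$; these vectors are orthonormal in the Hermitian product. Since $1-(J\pm i\beta)^2=-u_\pm(2+u_\pm)$, we find
\[
{\sf Z}\,\vec e_\pm=-\frac{u_\pm}{2+u_\mp}\,\vec e_\mp\;.
\]
Because $|u_+|=|u_-|$, the singular values of ${\sf Z}$ are exactly
\be
\frac{|u|}{|2+u|}=\frac{|u|}{\sqrt{|u|^2+4(1+\Re u)}}\;,\qquad u=u_0,\ u_+,\ u_-\;.
\ee
They are less than one, uniformly on compact subsets of $\Omega$. For $|u|\leq s<1$ they are at most $s/(2-s)$, which proves (\ref{q}).

For any vector $\vec e$, set $\vec y=({\sf A}+{\sf 1})\vec e/2$. Then $\vec e=\vec y-{\sf Z}\vec y$ and ${\sf A}\vec e=\vec y+{\sf Z}\vec y$. It follows that
\[
\Re({\sf A}\vec e\cdot\vec e^{\,*})=|\vec y|^2-|{\sf Z}\vec y|^2\geq(1-q^2)|\vec y|^2\;,\qquad(1-q)|\vec y|\leq|\vec e|\leq(1+q)|\vec y|\;,
\]
and these give (\ref{coer}).

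In the disk, $\alpha=1-s$. Applying the Cauchy estimate at each point, on the circle $|\theta||\vec\xi||\nabla\chi|=1/2$, we also obtain
\be
|{\sf A}_j|\leq2\,\big(2|\vec\xi||\nabla\chi|\big)^j\;,\qquad j\geq1\;.
\label{Aj}
\ee

\section{Estimate of the End Effects\label{B}}

We use a weighted energy estimate of the usual Saint-Venant type. Let $w$ vanish on the walls and satisfy
\[
\int{\sf A}\nabla w\cdot\nabla\phi\,dV=\int(\vec Y\cdot\nabla\phi+Y_0\,\phi)\,dV\;,
\]
with $Y_0$ supported in the cylindrical part of the gap. Let $f(z)$ be constant outside that part, with $|f'|\leq\alpha^2\lambda/4$. Take $\phi=e^{2f}w^*$, and put $X=\|e^f\nabla w\|$. By (\ref{Poin}) and (\ref{coer}),
\[
\alpha X^2\leq\frac\alpha2X^2+\frac32\,\|e^f\vec Y\|\,X+\frac1\lambda\,\|e^fY_0\|\,X\;.
\]
Hence
\be
\|e^f\nabla w\|\leq\frac1\alpha\left(3\,\|e^f\vec Y\|+\frac2\lambda\,\|e^fY_0\|\right)\;.
\label{wt}
\ee
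Growing weights are handled by truncating $f$. Decaying weights are allowed when $w$ grows polynomially.

To prove (\ref{ends}), we apply (\ref{wt}) with ${\sf A}={\sf 1}$ and $\alpha=1$ to the successive equations (\ref{tri}). The functions $\chi$ and $\psi$ are those chosen above (\ref{m}), and for $|z|<L$ they depend on $\rho$ alone. Superscripts $p$ and $u$ mark the patch and uniform parts of $v_N$ and $\bar v_N$. The sign $\lesssim$ means an inequality up to a factor of the same kind as $B$. We write $t_+=\max(t,0)$, and assume $N\leq\lambda R/8$.

{\it Infinite shell.} Since the angular velocity is one, $|\vec\xi|\leq R\,e^{(|z|-L)_+/R}$ in the shell. Define the weights
\[
f_N=f_0-\frac NR\,(|z|-L)_+\;,\qquad f_0^p=\frac\lambda4\,(|z|-L+\ell)_+\;,\qquad f_0^u=-\frac\lambda{16}\,(|z|-L)_+\;.
\]
Their slopes are at most $\lambda/4$. By (\ref{Aj}), $|{\sf A}_j|\,e^{f_N}\leq2(2m)^je^{f_{N-j}}$.

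Let $X_N=\|e^{f_N}\nabla\bar v_N\|$ for either part. For $N=0$ we take the norm only over the two layers and the region $|z|>L-d$. These are separated from the patches, so $X_0\lesssim1$ by section~\ref{s2}. Estimate (\ref{wt}) gives
\be
X_N\leq6\sum_{j=1}^{N}(2m)^jX_{N-j}\;,\qquad\mbox{so that}\qquad X_N\lesssim(14m)^N\;,
\label{XN}
\ee
because $6\sum_{j\geq1}7^{-j}=1$.

{\it Patch part.} Let $\vartheta(z)$ fall linearly from $1$ to $0$ across the end zones $L-d<|z|<L$. The differences $v_N^p-\vartheta\bar v^p_N$ belong to $H^1_0(\cD)$. They solve (\ref{tri}) with the additional sources
\[
\vec Y=-\sum_{j=0}^N\bar v^p_{N-j}\,{\sf A}_j\nabla\vartheta\;,\qquad Y_0=\sum_{j=0}^N\nabla\vartheta\cdot{\sf A}_j\nabla\bar v^p_{N-j}\;.
\]
These are supported in the end zones. By (\ref{Poin}) and (\ref{XN}), their norms are $\lesssim(14m)^Ne^{-\lambda\ell/4}$. Repeating the induction (\ref{XN}) with $f=0$ and with this extra term, we get
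\be
\|\nabla(v^p_N-\vartheta\bar v_N^p)\|\lesssim(N+1)\,(14m)^Ne^{-\lambda\ell/4}\;.
\label{dp}
\ee

{\it Uniform part.} The functions $\vartheta(v_N^u-\bar v_N^u)$ also belong to $H^1_0(\cD)$, and they solve (\ref{tri}) with sources of the same form. By (\ref{wb}) and (\ref{XN}), these sources have norms $\lesssim(14m)^N$. The same induction with $f=\lambda(L-|z|)_+/4$ gives
\be
\big\|e^{\lambda(L-|z|)_+/4}\,\nabla\big[\vartheta(v_N^u-\bar v_N^u)\big]\big\|\lesssim(N+1)\,(14m)^N\;.
\label{du}
\ee

{\it Torque.} By (\ref{Qvol}), $Q_N$ is a sum of integrals over $\cL'$ of products of $\nabla v_i$ and $\nabla v_j$, with $i+j=N$. At least one factor in each product is a patch part. We pass from $Q_N$ to $\bar Q_N$ in three steps.

First, we replace $v^p$ by $\vartheta\bar v^p$, using (\ref{dp}).

Second, we drop the region $|z|>L-d$ from both $Q_N$ and $\bar Q_N$. There the sum of the weights of the two factors in (\ref{XN}) is at least $\lambda(\ell-d)/4+\lambda(|z|-L)_+/16$. The last term absorbs the growth of $\vec\eta$.

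Third, we replace $v^u$ by $\bar v^u$ in $|z|<L-d$. Here we use (\ref{XN}), (\ref{du}), and the inequality $(L-|z|)+(|z|-L+\ell)_+\geq\ell$.

Each step changes the result by $\lesssim(N+1)^3(14m)^Ne^{-\lambda\ell/4}$. Since $(N+1)^3\,14^N\lesssim15^N$, this proves (\ref{ends}).

\end{document}
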